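\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sH}{{\mathfrak H}}
\newcommand{\sS}{{\mathfrak S}}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

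\title[Spectral shift functions and spectral averaging]{Spectral shift functions, Weyl functions,\\ and spectral averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrndt, Gesztesy, and Nakamura represented the spectral shift function of two self-adjoint extensions by the logarithm of an operator-valued Weyl function. We give a short proof of their theorem. The logarithm is an average of spectral measures along a monotone path of bounded operators, and the trace formula follows by differentiating powers along the same path.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

\section{Introduction}

Consider two self-adjoint operators $A$ and $B$ in a separable Hilbert space $\sH$ such that, for an odd number $m=2k+1$,
\begin{equation}\label{powers}
 \big[(B-z)^{-m}-(A-z)^{-m}\big]\in\sS_1(\sH),\quad z\in\rho(A)\cap\rho(B).
\end{equation}
As test functions we take, following \cite{Y05}, the class $\cF_m$ of all $f\in C^2(\bbR)$ which satisfy
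\begin{equation}\label{class}
 \frac{d^\ell}{d\lambda^\ell}\big(f(\lambda)-c\lambda^{-m}\big)=O\big(|\lambda|^{-m-\ell-\kappa}\big),
 \quad |\lambda|\to\infty,\;\ell=0,1,2,
\end{equation}
for some $c\in\bbC$ and $\kappa>0$. This class is translation invariant, and it contains $C_0^\infty(\bbR)$ and the functions $(\lambda-z)^{-m}$, $z\notin\bbR$. A real-valued function $\xi$ with $\int_\bbR|\xi(\lambda)|(1+|\lambda|)^{-m-1}d\lambda<\infty$ is a {\it spectral shift function} of $\{A,B\}$ if $[f(B)-f(A)]\in\sS_1(\sH)$ and
\begin{equation}\label{trace}
 \tr\big(f(B)-f(A)\big)=\int_\bbR f'(\lambda)\,\xi(\lambda)\,d\lambda,\quad f\in\cF_m.
\end{equation}
Formula \eqref{trace} originates with I.\,M.~Lifshitz \cite{L52}. It was established by M.\,G.~Krein \cite{K53} for trace class perturbations and by D.\,R.~Yafaev \cite{Y05} under condition \eqref{powers}; see \cite[Chapter~8]{Y92} for the general theory.

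Suppose now that $A$ and $B$ are given by the conditions $\Gamma_0u=0$ and $\Gamma_1u=0$ in a quasi boundary triple $\{\cG,\Gamma_0,\Gamma_1\}$ with Weyl function $M$. The main theorem of J.~Behrndt, F.~Gesztesy, and S.~Nakamura \cite[Theorem~4.1]{BGN} states that, under a sign condition and certain $\sS_p$-conditions, \eqref{powers} holds and
\begin{equation}\label{ssf}
 \xi(\lambda)=\sum_{j\in J}\lim_{\varepsilon\downarrow0}\pi^{-1}
 \big(\Im\big(\log\big(\ol{M(\lambda+i\varepsilon)}\big)\big)\varphi_j,\varphi_j\big)
 \,\text{ for a.e.~$\lambda\in\bbR$}
\end{equation}
is a spectral shift function, for every orthonormal basis $(\varphi_j)_{j\in J}$ of $\cG$. In their applications $M$ is built from Dirichlet-to-Neumann maps; see also \cite{BGN2}. The rank one and finite-rank cases go back to \cite{LSY01} and \cite{BMN08}.

The proof in \cite{BGN}, which is the only one known to us, builds on the theory of logarithms of operator-valued Nevanlinna functions in \cite{GMN99}. It uses a minimal operator model for $\log(\ol M)$ and continuation by reflection \cite[Theorem~3.3]{BGN}, a trace class valued density \cite[Proposition~3.4]{BGN}, and a trace identity for the $m$-th derivative of an operator logarithm \cite[Lemma~3.5]{BGN}.

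The purpose of this paper is to give a proof which needs none of these. Normalize the point at which the sign condition holds to be $0$. We join $B^{-1}$ to $A^{-1}$ by an increasing path of bounded self-adjoint operators $X_t$, $0\leq t\leq\infty$, with $\frac{d}{dt}X_t=G_tG_t^*$. The theorem then comes from two identities,
\begin{align}
 \log\big(\ol{M(z)}\big)&=\log\big(\ol{M(0)}\big)+\int_0^\infty G_t^*(z^{-1}-X_t)^{-1}G_t\,dt,\label{first}\\
 \tr\big(A^{-n}-B^{-n}\big)&=n\int_0^\infty\tr\big(G_t^*X_t^{n-1}G_t\big)\,dt,\quad n=m,2m,3m,\dots\label{second}
\end{align}
The first is a resolvent identity integrated in $t$. It shows that $\xi(1/x)\,dx$ is an average of spectral measures of the $X_t$. The second is the fundamental theorem of calculus for $X_t^n$, and it computes the moments of this average. No logarithm is ever differentiated, and all measures are scalar. We use neither a lemma of \cite{BGN} nor an existence theorem for spectral shift functions.

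Spectral averaging itself is classical. It is due to V.\,A.~Javrjan \cite{J71} for boundary conditions and to M.\,Sh.~Birman and M.\,Z.~Solomyak \cite{BS75} for trace class perturbations. B.~Simon \cite{S98} derived it by differentiating a trace; see \cite{AS08} for an extension. Its connection with logarithms of Nevanlinna functions is developed in \cite[Section~4]{GMN99} for perturbations $sKK^*$, and in \cite{GM04} for deficiency indices $(1,1)$. Proposition~\ref{average} is a variant of these results. The passage from exponentials to general test functions is Krein's Fourier argument. What has to be added here is a way of taking the trace in \eqref{second}, because the hypotheses give no trace class information on $\frac{d}{dt}X_t^n$. A spectral cutoff and H\"older's inequality suffice.

The proof uses only part of the assumptions in \cite{BGN}. As a supplement we show in Corollary~\ref{cor} that all $\sS_p$-conditions can be replaced by \eqref{powers}. For additive perturbations and a different representation of $\xi$, results in this spirit were obtained by A.~Pushnitski \cite{P01}.

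We close this introduction with our notation. Scalar products are linear in the first entry, scalars stand for multiples of the identity, $\bbC_+$ is the open upper half-plane, and $\cL(\cG)$ is the space of bounded operators on $\cG$. The Schatten--von Neumann ideals are denoted by $\sS_s$ and their norms by $\|\cdot\|_s$. We use three standard facts about them (see \cite{S05}): H\"older's inequality; the identity $\tr(KL)=\tr(LK)$ for $K,L\in\sS_2$; and $\|Q_\delta K\|_s\to0$ if $K\in\sS_s$, $1\leq s<\infty$, and the orthogonal projections $Q_\delta$ tend to $0$ strongly.

\section{Quasi boundary triples and a reduction to bounded operators}\label{sec2}

In this section we describe the setting and express the Weyl function through bounded operators. The following notion was introduced in \cite{BL07}.

\begin{definition}\label{qbt}
Let $S$ be a densely defined closed symmetric operator in $\sH$ and let $\ol T=S^*$. A Hilbert space $\cG$ and linear maps $\Gamma_0,\Gamma_1:\dom(T)\to\cG$ form a {\em quasi boundary triple} if $\ran(\Gamma_0,\Gamma_1)^\top$ is dense in $\cG\times\cG$, the operator $A=T\upharpoonright\ker(\Gamma_0)$ is self-adjoint, and
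\begin{equation}\label{green}
 (Tu,v)-(u,Tv)=(\Gamma_1u,\Gamma_0v)-(\Gamma_0u,\Gamma_1v),\quad u,v\in\dom(T).
\end{equation}
\end{definition}

For $z\in\rho(A)$ one has $\dom(T)=\dom(A)\,\dot+\,\ker(T-z)$. The {\it $\gamma$-field} and the {\it Weyl function} are therefore well defined on the dense subspace $\ran(\Gamma_0)$ by
\[
 \gamma(z)\Gamma_0u=u,\qquad M(z)\Gamma_0u=\Gamma_1u,\quad u\in\ker(T-z).
\]

\begin{hypothesis}\label{hyp}
The operators $A$ and $B$ are self-adjoint in $\sH$, the operator $S=A\cap B$ is densely defined, and $\{\cG,\Gamma_0,\Gamma_1\}$ is a quasi boundary triple with $A=T\upharpoonright\ker(\Gamma_0)$ and $B=T\upharpoonright\ker(\Gamma_1)$. There are $z_1,z_2\in\rho(A)\cap\rho(B)$ such that $M(z_1)$ and $M(z_2)^{-1}$ are bounded on their domains, and there is a real $\zeta_0\in\rho(A)\cap\rho(B)$ such that
\begin{equation}\label{sign}
 (A-\zeta_0)^{-1}\geq(B-\zeta_0)^{-1}.
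\end{equation}
\end{hypothesis}

Replacing $T$ by $T-\zeta_0$ only translates the spectral parameter. Hence from now on we assume Hypothesis~\ref{hyp} with $\zeta_0=0$, and we put
\[
 X=A^{-1},\quad Y=B^{-1},\quad G=\ol{\gamma(0)},\quad M_0=\ol{M(0)},\quad r=\max\{\|X\|,\|Y\|\}.
\]
The formulas in the next lemma are well known (cf.\ \cite{BL07}); we include their proof.

\begin{lemma}\label{reduction}
The operators $G$ and $M_0$ are bounded, $M_0$ is uniformly positive, and for $z\in\rho(A)\cap\rho(B)$,
\begin{align}
 \ol{M(z)}&=M_0+zG^*(1-zX)^{-1}G,\label{weyl}\\
 (A-z)^{-1}-(B-z)^{-1}&=\ol{\gamma(z)}\,M(z)^{-1}\gamma(\ol z)^*.\label{krein}
\end{align}
In particular, $X-Y=GM_0^{-1}G^*$.
\end{lemma}

\begin{proof}
Let $\varphi\in\ran(\Gamma_0)$ and $h\in\sH$. Inserting $u=\gamma(z)\varphi$ and $v=(A-\ol z)^{-1}h$ in \eqref{green} shows that $\gamma(z)^*=\Gamma_1(A-\ol z)^{-1}$. This adjoint is everywhere defined, so $\gamma(z)$ is bounded, and $G^*=\Gamma_1X$. The vector $G\varphi+z(A-z)^{-1}G\varphi$ lies in $\ker(T-z)$, and $\Gamma_0$ maps it to $\varphi$. Hence
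\[
 \gamma(z)\varphi=G\varphi+zX(1-zX)^{-1}G\varphi,\qquad
 M(z)\varphi=M(0)\varphi+zG^*(1-zX)^{-1}G\varphi.
\]
As $M(z_1)$ is bounded, so are all $M(z)$, and \eqref{weyl} follows. By \eqref{green}, $M_0$ is self-adjoint. The triple $\{\cG,\Gamma_1,-\Gamma_0\}$ interchanges $A$ and $B$ and has the Weyl function $-M^{-1}$. The same argument thus shows that all $M(z)^{-1}$ are bounded and densely defined. In particular, $M_0^{-1}\in\cL(\cG)$.

The vector $u=(A-z)^{-1}h-(B-z)^{-1}h$ lies in $\ker(T-z)$ and satisfies $\Gamma_1u=\gamma(\ol z)^*h$. This gives \eqref{krein}.

Finally, suppose that $G\psi=0$. Every $u\in\dom(T)$ has the form $Xh+G\varphi$ with $\varphi=\Gamma_0u$, so $(\Gamma_1u,\psi)=(G^*h+M_0\varphi,\psi)=(\Gamma_0u,M_0\psi)$. The density condition in Definition~\ref{qbt} forces $\psi=0$. Hence $\ran(G^*)$ is dense, and $GM_0^{-1}G^*=X-Y\geq0$ implies $M_0^{-1}\geq0$.
\end{proof}

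\section{The logarithm of the Weyl function as a spectral average}\label{sec3}

In this section we prove \eqref{first} and identify the limits in \eqref{ssf}. As in \cite{BGN,GMN99}, the logarithm of a boundedly invertible $K\in\cL(\cG)$ with $\Im(K)\geq0$ is
\begin{equation}\label{logdef}
 \log(K)=-i\int_0^\infty\big[(K+i\tau)^{-1}-(1+i\tau)^{-1}\big]\,d\tau.
\end{equation}
The inequality in the next lemma is known from \cite[Section~2]{GMN99}.

\begin{lemma}\label{loglemma}
If $\Im(K)\geq0$ and $(-\infty,0]\subset\rho(K)$, then
\begin{equation}\label{logreal}
 \log(K)=\int_0^\infty\big[(1+t)^{-1}-(K+t)^{-1}\big]\,dt\,\text{ and }\,\Im(\log(K))\leq\pi.
\end{equation}
\end{lemma}

\begin{proof}
The integrand is holomorphic in $t$ near the closed first quadrant and is $O(|t|^{-2})$. Rotating the ray of integration therefore turns \eqref{logdef} into the first formula. Next let $K_\varepsilon=K+i\varepsilon$, $\varepsilon>0$. Then $-\Im(K_\varepsilon+t)^{-1}\geq0$ for all $t\in\bbR$. Deforming $[-R,R]$ into the upper semicircle shows that $\int_{-R}^R(K_\varepsilon+t)^{-1}dt\to-i\pi$ as $R\to\infty$. Hence $-\int_0^\infty\Im(K_\varepsilon+t)^{-1}dt\leq\pi$, and we let $\varepsilon\downarrow0$.
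\end{proof}

Formula \eqref{logreal} suggests the path to be used. For $t\geq0$ put
\[
 D_t=(M_0+t)^{-1},\qquad G_t=GD_t,\qquad X_t=X-GD_tG^*.
\]
Formally, $X_t$ is the inverse of the extension with boundary condition $\Gamma_1u+t\Gamma_0u=0$. All we need is that, by Lemma~\ref{reduction}, $\|D_t\|=O((1+t)^{-1})$ and
\begin{equation}\label{path}
 Y=X_0\leq X_t\leq X=\lim_{t\to\infty}X_t,\qquad \frac{d}{dt}X_t=G_tG_t^*.
\end{equation}
In particular, $\sigma(X_t)\subset[-r,r]$.

\begin{proposition}\label{average}
For each $\varphi\in\cG$ there is a bounded measurable function $\eta_\varphi\geq0$, vanishing outside $[-r,r]$, such that
\begin{equation}\label{eta}
 \int_\bbR g(x)\,\eta_\varphi(x)\,dx=\int_0^\infty\big(g(X_t)G_t\varphi,G_t\varphi\big)\,dt,\quad g\in C(\bbR),
\end{equation}
and
\begin{equation}\label{fatou}
 \lim_{\varepsilon\downarrow0}\pi^{-1}\big(\Im\big(\log\big(\ol{M(\lambda+i\varepsilon)}\big)\big)\varphi,\varphi\big)
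 =\eta_\varphi(1/\lambda)\,\text{ for a.e.~$\lambda\in\bbR$.}
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eta} is a positive functional on $C([-r,r])$, so it equals $\int g\,d\omega$ for a finite measure $\omega$ on $[-r,r]$. Let $z\in\bbC_+$ and $w=1/z$. By \eqref{weyl}, $\ol{M(z)}=M_0+G^*(w-X)^{-1}G$, and this operator has nonnegative imaginary part. Multiplying out and using the resolvent identity for $X$ and $X_t$, one checks that
\[
 \big(\ol{M(z)}+t\big)^{-1}=D_t-G_t^*(w-X_t)^{-1}G_t,\quad t\geq0.
\]
Thus Lemma~\ref{loglemma} applies and yields \eqref{first}. Since $\log(M_0)$ is self-adjoint,
\begin{equation}\label{poisson}
 \big(\Im\big(\log\big(\ol{M(z)}\big)\big)\varphi,\varphi\big)=\int_\bbR\frac{|\Im(w)|}{|w-x|^2}\,d\omega(x).
\end{equation}
The left-hand side is at most $\pi\|\varphi\|^2$. By Stieltjes inversion, $d\omega=\eta_\varphi\,dx$ with $0\leq\eta_\varphi\leq\|\varphi\|^2$. The substitution $x=1/\lambda$ turns the right-hand side of \eqref{poisson} into
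\[
 \int_\bbR\frac{\Im(z)}{|\lambda-z|^2}\,\eta_\varphi(1/\lambda)\,d\lambda.
\]
Now \eqref{fatou} is Fatou's theorem for the Poisson integral of a bounded function.
\end{proof}

The following estimate will allow us to remove a spectral cutoff in the next section.

\begin{lemma}\label{words}
Let $m=2k+1$ and suppose that $X^bG\in\sS_{2m/(2b+1)}$ for $b=0,\dots,k$. For a spectral projection $Q$ of $X$ put $\nu(Q)=\max_{0\leq b\leq k}\|QX^bG\|_{2m/(2b+1)}$. If $p,q\in\bbN_0$ and $p+q\geq2k$, then
\[
 \big\|G^*X_t^qQX_t^pG\big\|_1\leq C\nu(Q),
\]
where $C$ does not depend on $t\geq0$ or $Q$.
\end{lemma}

\begin{proof}
Given $a\in\bbN_0$, choose $b,b'\in\{0,\dots,k\}$ with $b+b'=\min\{a,2k\}$. Then $G^*X^aQG=(X^bG)^*X^{a-b-b'}(QX^{b'}G)$, and H\"older's inequality gives
\begin{equation}\label{block}
 \|G^*X^aQG\|_{s(a)}\leq C_a\nu(Q),\qquad 1/s(a)=\min\{1,(a+1)/m\}.
\end{equation}
This includes the case $Q=1$. Now substitute $X_t=X-GD_tG^*$ and expand. The operator $G^*X_t^qQX_t^pG$ becomes a finite sum of terms $\pm K_1D_tK_2\cdots D_tK_\ell$. In each term one factor $K_i$ equals $G^*X^{a_i}QG$, the others equal $G^*X^{a_i}G$, and $\sum_i(a_i+1)=p+q+1\geq m$. Hence $\sum_i1/s(a_i)\geq1$, and the claim follows from \eqref{block} and H\"older's inequality.
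\end{proof}

\section{The representation of the spectral shift function}\label{sec4}

We now state and prove the theorem. In \cite[Theorem~4.1]{BGN} conditions \eqref{ass1} and \eqref{ass2} are imposed at every $z\in\rho(A)\cap\rho(B)$, condition \eqref{ass2} is imposed for even $j$ too, and the products in \eqref{ass1} must also be trace class in the reverse order. Their statement is therefore contained in the following one.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}, let $k\in\bbN_0$ and $m=2k+1$, and suppose that at $z=\zeta_0$,
\begin{align}
 \left(\frac{d^p}{dz^p}\ol{\gamma(z)}\right)\frac{d^q}{dz^q}\big(M(z)^{-1}\gamma(\ol z)^*\big)&\in\sS_1(\sH),\quad p+q=2k,\label{ass1}\\
 \frac{d^j}{dz^j}\ol{M(z)}&\in\sS_{m/j}(\cG),\quad j=1,3,\dots,m.\label{ass2}
\end{align}
Then one has the following.
\begin{itemize}
\item[$(i)$] The inclusion \eqref{powers} holds for all $z\in\rho(A)\cap\rho(B)$.
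\item[$(ii)$] For every orthonormal basis $(\varphi_j)_{j\in J}$ of $\cG$, formula \eqref{ssf} defines a spectral shift function $\xi$ of $\{A,B\}$. It is independent of the basis and vanishes near $\zeta_0$. Moreover,
\begin{equation}\label{resolvent}
 \tr\big((B-z)^{-m}-(A-z)^{-m}\big)=-m\int_\bbR\frac{\xi(\lambda)\,d\lambda}{(\lambda-z)^{m+1}},
 \quad z\in\rho(A)\cap\rho(B).
\end{equation}
\end{itemize}
If $z$ is real, then $\xi$ equals a constant $\xi_z$ near $z$, and the integral in \eqref{resolvent} is understood as a finite part, that is, with $\xi-\xi_z$ in place of $\xi$.
\end{theorem}

The last convention changes nothing when the ordinary integral converges, and it cannot be avoided otherwise; see Remark~\ref{realz}.

\begin{proof}
{\it Step 1.} We translate the assumptions; recall that $\zeta_0=0$. Differentiate \eqref{krein} $2k$ times at $z=0$ and use Leibniz's rule and \eqref{ass1}. Also note that, by \eqref{weyl}, the derivative of $\ol M$ of order $2b+1$ at $0$ is $(2b+1)!\,(X^bG)^*(X^bG)$. One obtains
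\begin{equation}\label{reduced}
 [X^m-Y^m]\in\sS_1\,\text{ and }\,X^bG\in\sS_{2m/(2b+1)},\quad b=0,\dots,k.
\end{equation}
Only \eqref{reduced} is used below. By telescoping,
\begin{equation}\label{telescope}
 \|X^{\ell m}-Y^{\ell m}\|_1\leq\ell\,r^{(\ell-1)m}\|X^m-Y^m\|_1,\quad\ell\in\bbN.
\end{equation}
Put $\eta=\sum_{j\in J}\eta_{\varphi_j}$. By Proposition~\ref{average} the limits in \eqref{ssf} exist a.e., and
\begin{equation}\label{xieta}
 \xi(\lambda)=\eta(1/\lambda)\in[0,\infty]\,\text{ for a.e.~$\lambda\in\bbR$.}
\end{equation}

\smallskip\noindent
{\it Step 2.} In this step we show that $x^{m-1}\eta(x)$ is integrable and that
\begin{equation}\label{poly}
 \tr\big(g(X^m)-g(Y^m)\big)=\int_\bbR g'(x^m)\,mx^{m-1}\eta(x)\,dx
\end{equation}
for every polynomial $g$. Let $n$ be a positive multiple of $m$. By \eqref{path},
\begin{equation}\label{ftc}
 X^n-Y^n=\sum_{p+q=n-1}\int_0^\infty X_t^pG_tG_t^*X_t^q\,dt
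\end{equation}
in the operator norm. Let $P_\delta$ be the spectral projection of $X$ for $\{|x|>\delta\}$, $\delta>0$. Since $X^kG\in\sS_2$, also $P_\delta G\in\sS_2$. Every term in the expansion of $P_\delta X_t^pG$ begins with a factor $X^aP_\delta G$. Hence $t\mapsto P_\delta X_t^pG_t$ is continuous in $\sS_2$, with norm $O((1+t)^{-1})$. We may therefore multiply \eqref{ftc} by $P_\delta$ on both sides and take the trace under the integral:
\[
 \tr\big(P_\delta(X^n-Y^n)P_\delta\big)=\sum_{p+q=n-1}\int_0^\infty\tr\big(G_t^*X_t^qP_\delta X_t^pG_t\big)\,dt.
\]
Let $\delta\downarrow0$. As $X$ is injective, $P_\delta\to1$ strongly. The left-hand side tends to $\tr(X^n-Y^n)$ by \eqref{telescope}. By Lemma~\ref{words}, deleting $P_\delta$ on the right-hand side causes an error of at most $C\nu(1-P_\delta)\int_0^\infty\|D_t\|^2dt$, which tends to $0$. This proves \eqref{second}.

Lemma~\ref{words} with $Q=1$ gives $\int_0^\infty\|G_t^*X_t^{n-1}G_t\|_1\,dt<\infty$. Thus we may evaluate the trace on the right of \eqref{second} in the basis $(\varphi_j)_{j\in J}$ and interchange sum and integral. By \eqref{eta},
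\[
 \tr(X^n-Y^n)=n\sum_{j\in J}\int_\bbR x^{n-1}\eta_{\varphi_j}(x)\,dx.
\]
For $n=m$ the integrands are nonnegative, so $x^{m-1}\eta(x)$ is integrable. Since $\eta$ has compact support, dominated convergence now gives \eqref{poly} for $g(y)=y^{n/m}$, and hence for all polynomials.

\smallskip\noindent
{\it Step 3.} We extend \eqref{poly} to the test functions. By \eqref{telescope} and the exponential series, it holds for $g(y)=e^{i\tau y}$, $\tau\in\bbR$. Duhamel's formula gives
\[
 \big\|e^{i\tau X^m}-e^{i\tau Y^m}\big\|_1\leq|\tau|\,\|X^m-Y^m\|_1.
\]
Integrating in $\tau$, one finds that $[g(X^m)-g(Y^m)]\in\sS_1$ and that \eqref{poly} holds whenever $g(y)=\int_\bbR e^{i\tau y}\,\widehat g(\tau)\,d\tau$ with $(1+|\tau|)\widehat g\in L^1(\bbR)$.

Given $f\in\cF_m$, define $g$ on $\bbR$ by $g(\lambda^{-m})=f(\lambda)$, $\lambda\neq0$, and $g(0)=0$. This is possible because $m$ is odd. By \eqref{class},
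\[
 g'(y)=c+O\big(|y|^{\kappa/m}\big),\qquad g''(y)=O\big(|y|^{\kappa/m-1}\big),\quad y\to0.
\]
Multiply $g$ by a smooth cutoff which equals $1$ near $[-r^m,r^m]$. Then $g$ is a compactly supported $C^1$-function with $g''\in L^s(\bbR)$ for some $s\in(1,2]$. The Hausdorff--Young inequality gives $\tau^2\widehat g\in L^{s/(s-1)}(\bbR)$, and so $(1+|\tau|)\widehat g\in L^1(\bbR)$ by H\"older's inequality. As $g(X^m)=f(A)$ and $g(Y^m)=f(B)$, it follows that $[f(B)-f(A)]\in\sS_1$. By \eqref{poly} and \eqref{xieta},
\[
 \tr\big(f(B)-f(A)\big)=\int_\bbR x^{-2}f'(1/x)\,\eta(x)\,dx=\int_\bbR f'(\lambda)\,\xi(\lambda)\,d\lambda.
\]

\smallskip\noindent
{\it Step 4.} We collect the assertions. By \eqref{xieta}, $\xi$ vanishes on $(-1/r,1/r)$, and $\int\lambda^{-m-1}\xi(\lambda)\,d\lambda=\int x^{m-1}\eta(x)\,dx<\infty$. With Step~3 this shows that $\xi$ is a spectral shift function. Formula \eqref{trace} for $f\in C_0^\infty(\bbR)$ determines $\xi$ up to a constant, and $\xi$ vanishes near $0$. Hence $\xi$ does not depend on the basis.

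For nonreal $z$, the choice $f(\lambda)=(\lambda-z)^{-m}$ gives \eqref{powers} and \eqref{resolvent}. For real $z$, take an open interval $I\subset\rho(A)\cap\rho(B)$ containing $z$. Formula \eqref{trace} for $f\in C_0^\infty(I)$ shows that $\xi$ equals a constant $\xi_z$ a.e.\ on $I$. Now choose $f\in\cF_m$ equal to $(\lambda-z)^{-m}$ outside $I$. Since $\int_\bbR f'(\lambda)\,d\lambda=0$, we may replace $\xi$ by $\xi-\xi_z$ in \eqref{trace}. This yields \eqref{powers} and \eqref{resolvent} for real $z$ as well.
\end{proof}

\begin{remark}\label{realz}
The proof of \eqref{resolvent} in \cite{BGN} treats nonreal $z$ and real $z$ near $\zeta_0$, where $\xi_z=0$. In other spectral gaps the ordinary integral can diverge. For example, let $T=-d^2/dx^2$ on $\{u\in H^2(0,\pi)\,|\,u'(\pi)=0\}$, $\Gamma_0u=-u'(0)$, and $\Gamma_1u=u(0)$. Then $M(z)=-\cot(\pi\sqrt z)/\sqrt z$, and the assumptions hold with $\zeta_0=-1$ and $k=0$. On $(0,1/4)\subset\rho(A)\cap\rho(B)$ one has $M<0$, and hence $\xi=1$.
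\end{remark}

The proof of the theorem is complete at this point. For the following supplement we use Krein's theorem \cite{K53} (see \cite[Chapter~8]{Y92}) in this form: if $U$ and $W$ are bounded self-adjoint operators with $[U-W]\in\sS_1$, then there is a compactly supported $\eta_0\in L^1(\bbR)$ such that $\tr(g(U)-g(W))=\int_\bbR g'(y)\eta_0(y)\,dy$ for all $g\in C^\infty(\bbR)$.

\begin{corollary}\label{cor}
Assume Hypothesis~\ref{hyp}, and let \eqref{powers} hold at $z=\zeta_0$ for an odd number $m$. Then the conclusions of Theorem~\ref{main} hold without \eqref{ass1} and \eqref{ass2}.
\end{corollary}

\begin{proof}
Put $V=X-Y$. The trace class assertion of Step~3 uses only $[X^m-Y^m]\in\sS_1$. Applied to an $f\in\cF_m$ which equals $\lambda^{-m-1}$ on $\sigma(A)\cup\sigma(B)$, it gives $[X^{m+1}-Y^{m+1}]\in\sS_1$. Hence
\[
 X^mV=(X^{m+1}-Y^{m+1})-(X^m-Y^m)Y\in\sS_1,
\]
and likewise $Y^mV\in\sS_1$. If $X^{2j}V\in\sS_s$, then $(X^jV)^*(X^jV)\in\sS_s$, so $X^jV\in\sS_{2s}$. Starting from a power of two exceeding $m$, one arrives at $XV\in\sS_s$ for some finite $s$. The same holds for $YV$, and therefore for $V^2=XV-YV$. Since $GG^*\leq\|M_0\|V$, we conclude that $G\in\sS_{4s}$ and $X^mG\in\sS_2$.

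It follows that \eqref{reduced} holds with $m$ replaced by any odd multiple $m'\geq4sm$ of $m$. So \eqref{trace} is valid for $f\in C_0^\infty(\bbR)$, and thus \eqref{poly}, with the original $m$, is valid for $g\in C_0^\infty(\bbR\backslash\{0\})$. Let $\eta_0$ be Krein's function for $U=X^m$ and $W=Y^m$. Then $\eta(y^{1/m})-\eta_0(y)$ is a.e.\ constant on each of the half-lines $\pm y>0$. It vanishes for large $|y|$, and hence a.e. This proves the conclusion of Step~2, and Steps~3 and~4 apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS08} N.\,A.~Azamov and F.\,A.~Sukochev, {\it Spectral averaging for trace compatible operators}, Proc. Amer. Math. Soc. {\bf 136} (2008), 1769--1778.

\bibitem{BGN} J.~Behrndt, F.~Gesztesy, and S.~Nakamura, {\it Spectral shift functions and Dirichlet-to-Neumann maps}, Math. Ann. {\bf 371} (2018), 1255--1300. We quote the 2016 preprint, arXiv:1609.08292.

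\bibitem{BGN2} J.~Behrndt, F.~Gesztesy, and S.~Nakamura, {\it A spectral shift function for Schr\"odinger operators with singular interactions}, arXiv:1710.03367.

\bibitem{BL07} J.~Behrndt and M.~Langer, {\it Boundary value problems for elliptic partial differential operators on bounded domains}, J. Funct. Anal. {\bf 243} (2007), 536--565.

\bibitem{BMN08} J.~Behrndt, M.\,M.~Malamud, and H.~Neidhardt, {\it Scattering matrices and Weyl functions}, Proc. London Math. Soc. {\bf 97} (2008), 568--598.

\bibitem{BS75} M.\,Sh.~Birman and M.\,Z.~Solomyak, {\it Remarks on the spectral shift function}, J. Soviet Math. {\bf 3} (1975), 408--419.

\bibitem{GM04} F.~Gesztesy and K.\,A.~Makarov, {\it $\mathrm{SL}_2(\bbR)$, exponential Herglotz representations, and spectral averaging}, St. Petersburg Math. J. {\bf 15} (2004), 393--418.

\bibitem{GMN99} F.~Gesztesy, K.\,A.~Makarov, and S.\,N.~Naboko, {\it The spectral shift operator}, Oper. Theory Adv. Appl. {\bf 108} (1999), 59--90.

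\bibitem{J71} V.\,A.~Javrjan, {\it A certain inverse problem for Sturm--Liouville operators}, Izv. Akad. Nauk Armjan. SSR Ser. Mat. {\bf 6} (1971), 246--251.

\bibitem{K53} M.\,G.~Krein, {\it On the trace formula in perturbation theory}, Mat. Sbornik {\bf 33} (1953), 597--626.

\bibitem{LSY01} H.~Langer, H.\,S.\,V.~de~Snoo, and V.\,A.~Yavrian, {\it A relation for the spectral shift function of two self-adjoint extensions}, Oper. Theory Adv. Appl. {\bf 127} (2001), 437--445.

\bibitem{L52} I.\,M.~Lifshitz, {\it On a problem of the theory of perturbations connected with quantum statistics}, Uspekhi Mat. Nauk {\bf 7} (1952), no.~1, 171--180.

\bibitem{P01} A.~Pushnitski, {\it The spectral shift function and the invariance principle}, J. Funct. Anal. {\bf 183} (2001), 269--320.

\bibitem{S98} B.~Simon, {\it Spectral averaging and the Krein spectral shift}, Proc. Amer. Math. Soc. {\bf 126} (1998), 1409--1413.

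\bibitem{S05} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Y92} D.\,R.~Yafaev, {\it Mathematical Scattering Theory. General Theory}, Amer. Math. Soc., Providence, RI, 1992.

\bibitem{Y05} D.\,R.~Yafaev, {\it A trace formula for the Dirac operator}, Bull. London Math. Soc. {\bf 37} (2005), 908--918.

\end{thebibliography}

\end{document}
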